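\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\npre}{\not\preccurlyeq}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Finite causal orders determine conformal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a finite version of the Hawking--King--McCarthy--Malament theorem. Plane waves aside, order embeddings of increasingly dense finite subsets of one spacetime into a compact part of another, of the same dimension $d\ge3$, subconverge to a conformal embedding. Nothing is assumed about how the image points are distributed. By the same method, a spacetime whose finite subsets are all sphere orders, in whatever dimensions, is locally conformally flat. We also show that the Boolean lattice $\mathcal{B}_6$ is locally forbidden in every spacetime.
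\end{abstract}

\section{Introduction}\label{sec:intro}

A \textsl{spacetime} will be a smooth, connected, time-oriented, globally hyperbolic Lorentzian manifold $(M,g)$, of signature $(+,-,\ldots,-)$ and dimension $d\ge3$. For local questions global hyperbolicity is no restriction. We write $x\ll y$ if a future-directed timelike curve runs from $x$ to $y$, and $x\pre y$ if a future-directed causal curve does, or if $x=y$. Then $(M,\pre)$ is a poset. A map $X$ between posets is an \textsl{embedding} if
$$
x\pre y\quad\Longleftrightarrow\quad X(x)\pre X(y),
$$
and the \textsl{age} of a subset $K$ of a spacetime, $\Age(K)$, is the class of finite posets that embed in $K$.

The basic example is Minkowski space $\MM^d=\RR\times\RR^{d-1}$, with inner product $\langle(t,x),(s,y)\rangle_L=ts-x\cdot y$ and closed future cone $\mathcal{C}^+$. The finite posets that embed in some $\MM^d$ are the containment orders of Euclidean balls, or \textsl{sphere orders}~\cite{BW,Meyer1993}, and the least such $d$ is the \textsl{Minkowski dimension}~\cite{Meyer1989}. Felsner, Fishburn and Trotter proved that some finite posets are not sphere orders~\cite{FFT}. Meyer has recently given the first explicit one, the lattice $\mathcal{B}_6$ of subsets of $[6]=\{1,\ldots,6\}$~\cite{Meyer2026}.

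Behind these results is a question from causal set theory~\cite{BLMS}: what does the fact that a finite poset embeds in a spacetime say about the geometry of that spacetime? The full causal order determines the conformal geometry, by the theorem of Hawking, King, McCarthy and Malament~\cite{HKM,Malament}. The known discrete counterparts use volume as well as order. Braun recovers a spacetime from the probability distributions of its random finite suborders~\cite{Braun}. M\"uller compares two spacetimes in both of which a given poset is uniformly distributed~\cite{Muller}, and Madsen obtains an approximate isometry when, in addition, both embeddings match longest chains with proper times~\cite{Madsen}. Such hypotheses prevent an embedding from collapsing. An arbitrary embedding of a finite poset, by contrast, may place its points at many widely separated scales.

Here we show that order alone suffices. Let $M$ and $N$ have the same dimension, let $K\subset N$ be compact, and suppose that some open subset of $M$ is nowhere conformal to a plane wave. Then $\Age(M)\subseteq\Age(K)$ iff $M$ embeds conformally in $K$, and \textsl{every} embedding in $K$ of a sufficiently dense finite subset of $M$ is close to a conformal one (Theorem~\ref{thm:rigidity}). For example, two causal diamonds in exterior Kerr spacetimes are conformally isometric iff they contain the same finite posets. Analogous rigidity theorems are known for Euclidean distance comparisons~\cite{KvL} and for orientations of planar triples~\cite{BPV}.

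Our estimates do not depend on the dimension of the target, so they also determine which spacetimes are locally made of sphere orders: exactly the locally conformally flat ones (Theorem~\ref{thm:weyl}). Thus a dense random sample of any region with Weyl curvature, however small the region, has infinite Minkowski dimension with high probability. In particular, flat space results about forbidden posets do not automatically extend to small curved regions. We prove that Meyer's does: every point of every spacetime has a neighborhood containing no copy of $\mathcal{B}_6$ (Theorem~\ref{thm:B6}).

\section{Conceptual framework}\label{sec:framework}

Call a function $f$ \textsl{increasing} if $x\pre y$ implies $f(x)\le f(y)$. An increasing function with $f(x)>f(y)$ is a \textsl{witness} for the non-relation $x\npre y$. In Minkowski space every non-relation has a witness $\langle(1,v),\cdot\rangle_L$ with $\|v\|=1$. We take from~\cite{Meyer2026} the method of normalizing these witnesses by a Lorentz transformation and combining them into a conserved current on the relations. To use it in a curved spacetime we replace the linear witnesses by a sphere of solutions of the eikonal equation, as in the null surface formulation of general relativity~\cite{FKN}.

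For the rigidity theorems one very small current is enough. Suppose $a_c\pre b_{c'}$ for all distinct $c,c'\in[3]$, and let $h_1,h_2,h_3$ be functions for which $h_{cc'}=h_c+h_{c'}-h_{c''}$ is increasing whenever $\{c,c',c''\}=[3]$. Since $h_{cc'}+h_{cc''}=2h_c$,
\begin{equation}\label{eq:triangle}
0\le\sum_{c\ne c'}\bigl(h_{cc'}(b_{c'})-h_{cc'}(a_c)\bigr)
=2\sum_c\bigl(h_c(b_c)-h_c(a_c)\bigr).
\end{equation}
So the inequalities $h_c(a_c)>h_c(b_c)$ cannot all hold.

We use~\eqref{eq:triangle} to control the embeddings of a poset that does embed. A light ray in the source gives rise to non-relations, between points just after it and points just before it. The first step is to find two open families of light rays whose witnesses, in a suitable Lorentz frame of the target, are uniformly separated.

Two separated witnesses control all the others. The second step deduces a doubling inequality: enlarging a small ball in the source by a fixed factor enlarges its image by at most a fixed factor. This is where $d\ge3$ is essential, and it rules out embeddings with widely separated scales.

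The third step is to pass to a limit. After a boost and a dilation, any sequence of embeddings of increasingly dense sets converges locally to a continuous embedding. Its target is the original spacetime, a plane wave obtained as a Penrose limit~\cite{Penrose}, or, in the case of sphere orders, a Minkowski space of possibly infinite dimension.

\section{Lorentzian geometry}\label{sec:geometry}

We use standard causality theory~\cite{Minguzzi}. The relation $\pre$ is closed, $\ll$ is open, and the chronological future and past $I^\pm(x)$ are the interiors of the causal future and past $J^\pm(x)$. A causal curve whose endpoints are not related by $\ll$ is an unbroken null geodesic. A \textsl{region} is a nonempty connected open set that contains every causal curve between two of its points; it is itself a spacetime, with the induced relations. The \textsl{diamonds} $I(x,y)=I^+(x)\cap I^-(y)$, for $x\ll y$, are regions and form a base of the topology. A region is \textsl{small} if it lies in a convex normal neighborhood. In a small region no two points of a null geodesic are related by $\ll$, and light cones are smooth away from their vertices and depend smoothly on them.

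The theorem of~\cite{HKM,Malament}, in the form stated in~\cite[Theorem 1.1]{Braun}, implies that a bijection between spacetimes of the same dimension $d\ge3$ that preserves $\ll$ in both directions is a smooth conformal diffeomorphism. By a \textsl{conformal embedding} we mean an embedding of posets that is also a smooth conformal diffeomorphism onto an open set. Limits of embeddings will at first only be \textsl{weak embeddings}, meaning that
$$
x\ll y\ \Longrightarrow\ X(x)\pre X(y)
\qquad\text{and}\qquad
X(x)\ll X(y)\ \Longrightarrow\ x\pre y.
$$

\begin{lemma}\label{lem:weak}
A continuous, locally injective weak embedding between spacetimes of the same dimension is a conformal embedding.
\end{lemma}

\begin{proof}
By invariance of domain $X$ is open. It therefore maps $I^+(x)$ into the interior of $J^+(X(x))$, so it preserves $\ll$. If $X(x)\ll X(y)$, then by continuity a neighborhood of $y$ lies in $J^+(x)$, so $x\ll y$. Approximating $y$ from its chronological future now shows that $X$ is an embedding, and hence a homeomorphism onto its image. Each point of the image lies in a diamond $I(X(a),X(b))$ contained in the image. The preimage of this diamond is $I(a,b)$, and the theorem just quoted applies to the two diamonds.
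\end{proof}

For $0\le\delta\le1/3$, a \textsl{$\delta$-system} on a spacetime of dimension $D$ is a smooth family of functions $f_v$, $v\in\SSS^{D-2}$, with future-directed null gradients, such that everywhere
\begin{equation}\label{eq:gram}
(1-\delta)(1-v\cdot w)\le g(\nabla f_v,\nabla f_w)\le(1+\delta)(1-v\cdot w),
\end{equation}
and such that every non-relation has some $f_v$ as a witness. The functions $\langle(1,v),\cdot\rangle_L$ form a $0$-system on $\MM^D$.

\begin{lemma}\label{lem:system}
For each $\delta\in(0,1/3]$, every point of a spacetime lies in a region that has a $\delta$-system.
\end{lemma}

\begin{proof}
Multiplying the metric by a constant only rescales the functions we seek. After doing so, and dilating normal coordinates $(t,x)$ at the point, we may suppose the metric is as close as we like to that of $\MM^D$, with any fixed number of derivatives, on the ball of radius $10$. Solve $g(\nabla f_v,\nabla f_v)=0$ by the method of characteristics, with $f_v=-v\cdot x$ on $t=0$ and future-directed gradient. On the unit ball the solution is smooth and $C^2$ close to $t-v\cdot x$, jointly in the point and in $v$. In an orthonormal frame near the coordinate frame, $\nabla f_v=a(v)(1,\psi(v))$, where $a$ is close to $1$ and $\psi$ is a diffeomorphism of the sphere $C^1$ close to the identity. Then
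$$
g(\nabla f_v,\nabla f_w)=\tfrac12a(v)a(w)\|\psi(v)-\psi(w)\|^2,
$$
which gives~\eqref{eq:gram}.

Let $O$ be a diamond about the origin inside the ball of radius $1/2$, and let $p\npre q$ in $O$. A timelike curve from $q$ to the top of $O$ first meets $J^+(p)$ at a point $q'\gg q$ of $O$. Either $q'=p$, or a null geodesic in $O$ joins $p$ to $q'$. In the latter case choose $v$ so that the geodesic is tangent to $\nabla f_v$ at $p$; in the former choose any $v$. The integral curves of $\nabla f_v$ are null geodesics on which $f_v$ is constant, so $f_v(p)=f_v(q')>f_v(q)$.
\end{proof}

The Lorentz group acts on $\delta$-systems even when it does not act on the spacetime. For orthochronous $\Lambda$, write $\Lambda(1,v)=\omega(v)(1,v')$ and put $f'_{v'}=f_v/\omega(v)$. This is again a $\delta$-system, because
\begin{equation}\label{eq:mobius}
1-v'\cdot w'=\frac{1-v\cdot w}{\omega(v)\omega(w)}.
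\end{equation}
Up to an isometry of the sphere, $\Lambda$ is a boost, which fixes two directions $\pm e$ and has
\begin{equation}\label{eq:boost}
\omega(v)=\theta+\tfrac14(\theta^{-1}-\theta)\|v-e\|^2,\qquad 0<\theta\le1.
\end{equation}

\begin{lemma}\label{lem:increasing}
Let $(f_v)$ be a $\delta$-system. If $W=\sum c_i(1,v_i)$ is future-directed and $\langle W,W\rangle_L>2\delta(\sum|c_i|)^2$, then $\sum c_if_{v_i}$ is increasing. Moreover, if $x\pre y$ and $\Delta_v=f_v(y)-f_v(x)$, then for all unit vectors $u,v,w$,
\begin{equation}\label{eq:two}
0\le\|v-w\|^2\Delta_u\le16(\Delta_v+\Delta_w).
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\sum c_i\nabla f_{v_i}$ and $s=\sum|c_i|$. By~\eqref{eq:gram}, $g(G,G)\ge\langle W,W\rangle_L-2\delta s^2>0$. Also $\frac12g(G,\nabla f_e+\nabla f_{-e})\ge\sum c_i-\delta s>0$ for any $e$, since $\sum c_i>\sqrt{2\delta}\,s$. So $G$ is future-directed and timelike, which proves the first assertion.

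For the second we may suppose $m=1-v\cdot w=\frac12\|v-w\|^2>0$. The vector $\nabla f_v+\nabla f_w-r\nabla f_u$ is future-directed and timelike at $r=0$, and for $r\ge0$ its square is at least $2(1-\delta)m-8(1+\delta)r$. This is positive for $r<m/8$. Hence $f_v+f_w-\frac m8f_u$ is increasing.
\end{proof}

\section{Embedding constraints for dense sets}\label{sec:constraints}

Fix a nonprincipal ultrafilter on the positive integers. Through Section~\ref{sec:weyl}, limits in $n$ are taken along it, and ``almost all $n$'' means all $n$ in some member of it. A sequence of maps $X_n$ from a spacetime $U$ to spacetimes $O_n$ is an \textsl{asymptotic embedding} if, for each $x,y\in U$ and almost all $n$,
$$
x\ll y\ \Longrightarrow\ X_n(x)\pre X_n(y)
\qquad\text{and}\qquad
x\npre y\ \Longrightarrow\ X_n(x)\npre X_n(y).
$$
Each $X_n(x)$ need only be defined for almost all $n$. Say that finite sets $F_n\subset U$ \textsl{become dense} if every nonempty open set meets all but finitely many of them. Embeddings of such sets give an asymptotic embedding of $U$, on composing with nearest point maps $U\to F_n$ for an auxiliary Riemannian metric.

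Throughout this section $X_n$ is an asymptotic embedding of a small region $U$ into spacetimes $O_n$, of arbitrary dimensions, each of which has a $\delta$-system with $\delta=10^{-4}$. We abbreviate $f_v(X_n(x))$ to $f_v(x)$.

Fix an integer $m$ so large that
\begin{equation}\label{eq:m}
\sqrt{1-1/256}+2\sqrt{3/m}\le\sqrt{1-1/512},
\end{equation}
and let $k=3^m$. The \textsl{blocks} are $[k]$, its three consecutive thirds, their thirds, and so on down to singletons.

\begin{lemma}\label{lem:config}
Let $o\in U$. There are null geodesic segments $\gamma_1,\ldots,\gamma_k$ in $U$ with midpoint $o$, and points $p_i\in I^+(\gamma_i)$ and $q_i\in I^-(\gamma_i)$ of $U$, with the following property. For each block with thirds $A_1,A_2,A_3$ there are $a_c,b_c\in U$, $c\in[3]$, such that
$$
a_c\ll b_{c'}\ \text{ for }c\ne c',
\qquad
p_i\ll a_c\ \text{ and }\ b_c\ll q_i\ \text{ for }i\in A_c.
$$
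\end{lemma}

\begin{proof}
First work in $\MM^d$, with $o=0$ and $e_0=(1,0)$. Let $\xi(\phi)$ be the unit vector at angle $\phi$ in a fixed spatial plane. Put $L_i=(1,\xi(i/k))$, and let $\gamma_i$ run from $-L_i$ to $L_i$. Given thirds $A_c$ of size $\ell$, let $\phi_c$ be the mean of $i/k$ over $A_c$, let $\alpha=(2\ell-1)/(4k)$, and set
$$
b_c=-a_c=\epsilon\bigl(\cos\alpha,\xi(\phi_c)\bigr).
$$
For $c\ne c'$ we have $2\alpha<|\phi_c-\phi_{c'}|<1$, so $b_{c'}-a_c$ is future-directed and timelike. For $i\in A_c$ we have $|i/k-\phi_c|<\alpha$, so the square of $L_i-b_c=a_c+L_i$ is
$$
2\epsilon\bigl(\cos(i/k-\phi_c)-\cos\alpha\bigr)+O(\epsilon^2),
$$
which is positive for small $\epsilon$. Now take $q_i=-p_i=L_i-\epsilon'e_0$, with $\epsilon'>0$ small enough for all the blocks.

In a curved region use dilated normal coordinates at $o$. The $\gamma_i$ are still null geodesics, and the finitely many timelike segments above remain timelike when the dilation is large.
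\end{proof}

Let $\Gamma_i$ be the set of null geodesic segments in $U$ that start in $I^-(p_i)$ and end in $I^+(q_i)$. It is open and contains $\gamma_i$. For each $n$ define an open subset of the sphere,
$$
S_i=\{v\mid f_v(p_i)>f_v(q_i)\}.
$$
This set contains witnesses for all the rays in $\Gamma_i$. That is, if $\gamma\in\Gamma_i$, $x\in I^+(\gamma)$ and $y\in I^-(\gamma)$, then for almost all $n$,
\begin{equation}\label{eq:witness}
f_v(x)>f_v(y)\quad\text{for some }v\in S_i.
\end{equation}
To see this, choose $p\ll x,p_i$ in the chronological future of the initial point of $\gamma$, and $q\gg y,q_i$ in the chronological past of its final point. Since $U$ is small, $p\npre q$. Any witness $f_v$ for $X_n(p)\npre X_n(q)$ then satisfies~\eqref{eq:witness}. In particular $S_i$ is nonempty for almost all $n$.

\begin{lemma}\label{lem:separation}
For almost all $n$ there is a Lorentz transformation of the $\delta$-system after which two of the sets $S_i$ are at Euclidean distance at least $1/8$.
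\end{lemma}

\begin{proof}
Fix $n$ for which the $S_i$ are nonempty and $X_n$ takes the relations $\ll$ displayed in Lemma~\ref{lem:config} to relations $\pre$. Suppose that in every frame all the distances are less than $1/8$.

We first make all the diameters exceed $1/8$. Let $s>0$ be the least diameter, suppose $s\le1/8$, and choose $e$ in a set $S_i$ of diameter $s$. Apply the boost~\eqref{eq:boost} with $\theta=1/2$. By~\eqref{eq:mobius} it multiplies all distances by at least $1/2$, and distances between points within $2/3$ of $e$ by at least $3/2$. Any $S_j$ of diameter less than $3s$ lies within $s+1/8+3s<2/3$ of $e$. So after the boost every diameter is at least $3s/2$. Finitely many such boosts suffice.

Now choose $v_i,v_i'\in S_i$ with $\|v_i-v_i'\|>1/8$, and put
$$
h_i=\tfrac12(f_{v_i}+f_{v_i'}),\qquad w_i=\tfrac12(v_i+v_i').
$$
Let $h_A$ and $w_A$ be their averages over a block $A$. Then $\|w_A\|^2<1-1/256$. From one level of blocks to the next, the mean of $\|w_A\|^2$ increases by the mean of $\|w_{A_c}-w_A\|^2$. There are $m$ such steps and the total increase is at most $1$, so some block $A$ has $\|w_{A_c}-w_A\|^2\le3/m$ for all three of its thirds.

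For this block, $h_{A_c}+h_{A_{c'}}-h_{A_{c''}}$ is a combination of the $f_v$ whose coefficients have absolute sum at most $3$. The corresponding vector in Lemma~\ref{lem:increasing} is
$$
W=\bigl(1,\;w_A-2(w_{A_{c''}}-w_A)\bigr).
$$
By~\eqref{eq:m}, $\langle W,W\rangle_L\ge1/512>18\delta$, so the combination is increasing. But for $i\in A_c$ and $v\in S_i$,
$$
f_v(a_c)\ge f_v(p_i)>f_v(q_i)\ge f_v(b_c).
$$
Thus $h_{A_c}(a_c)>h_{A_c}(b_c)$ for each $c$, contrary to~\eqref{eq:triangle}.
\end{proof}

Make these Lorentz transformations. The two separated sets have the same indices for almost all $n$; we relabel them $S_1$ and $S_2$, and their families of rays $\Gamma_1$ and $\Gamma_2$. Define
$$
\rho_n(x,y)=\max_v|f_v(y)-f_v(x)|,
\qquad
\mu_n(x,y)=\min_v\bigl(f_v(y)-f_v(x)\bigr).
$$
Both rigidity theorems rest on the following compactness statement.

\begin{proposition}\label{prop:limit}
There are a region $U'\subseteq U$ and numbers $\lambda_n>0$ such that $\rho=\lim\rho_n/\lambda_n$ and $\mu=\lim\mu_n/\lambda_n$ are bounded and continuous on $U'\times U'$, the function $\rho$ is a metric, and
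$$
x\ll y\ \Longleftrightarrow\ \mu(x,y)>0,
\qquad
x\pre y\ \Longleftrightarrow\ \mu(x,y)\ge0.
$$
\end{proposition}

\begin{proof}
Use the nearly flat coordinates of Lemma~\ref{lem:config}, and let $B(z,r)$ denote an open coordinate ball. For the moment the $\lambda_n$ are arbitrary, so $\rho$ is a pseudometric with values in $[0,\infty]$. Diameters will be measured with $\rho$. Since the $f_v$ are increasing, $\diam I(x,y)\le\rho(x,y)$.

\textsl{Doubling.} Because $d\ge3$, every nonempty open subset of the null cone spans the tangent space. So for $i=1,2$ there is a smooth frame of $d$ null vector fields near $o$, all of whose values are tangent to members of $\Gamma_i$ close to $\gamma_i$. Every direction makes an angle bounded away from $\pi/2$ with some vector of the frame, and a geodesic deviates from its tangent line by $O(r^2)$ over a distance $r$. Hence there are $\eta,R>0$ with the following property: if $B=B(z,r)$ and $B(z,2r)\subseteq B(o,R)$, then each $x\in B(z,(1+\eta)r)$ lies on a member of $\Gamma_1$ that meets $B$, and on a member of $\Gamma_2$ that meets $B$.

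As $B$ is open, such an $x$ is chronologically related to some $x'\in B$. Suppose $x'\ll x$; the other case is the time reverse. Move the two rays slightly, so that they pass through the chronological future of $x$ and still meet $B$. By~\eqref{eq:witness} there are $x_1,x_2\in B$ and, for almost all $n$, directions $v_i\in S_i$ with $f_{v_i}(x)<f_{v_i}(x_i)$. Thus
$$
f_{v_i}(x)-f_{v_i}(x')\le\rho_n(x',x_i).
$$
Since $\|v_1-v_2\|\ge1/8$, inequality~\eqref{eq:two} gives $\rho(x',x)\le2^{11}\diam B$. Therefore
\begin{equation}\label{eq:doubling}
\diam B(z,(1+\eta)r)\le2^{13}\diam B(z,r).
\end{equation}

Let $B_0=B(o,R/10)$. Iterating~\eqref{eq:doubling} bounds $\diam B_0$ by a finite multiple of the diameter of any ball centered in $B_0$. Choose $x_0\ll y_0$ in $B_0$ and set $\lambda_n=\rho_n(x_0,y_0)$, which is positive for almost all $n$ because $y_0\npre x_0$. Then $\diam I(x_0,y_0)\le1\le\diam B_0$. It follows that $B_0$ has finite diameter and that every ball in $B_0$ has positive diameter. Let $U'$ be any region in $B_0$.

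\textsl{Continuity.} Choose a unit vector $e$ for each $n$, and define
$$
\tau(x)=\lim\lambda_n^{-1}\bigl((f_e+f_{-e})(x)-(f_e+f_{-e})(x_0)\bigr).
$$
This is finite on $B_0$, and by~\eqref{eq:two},
\begin{equation}\label{eq:tau}
\rho(x,y)\le4\bigl(\tau(y)-\tau(x)\bigr)\quad\text{if }x\ll y.
\end{equation}
In particular $\tau(x+re_0)$ is monotone in $r$, so it has a limit as $r\downarrow0$. The ball $B(x+3re_0,r)$ lies in $I(x+re_0,x+5re_0)$, and hence its diameter tends to $0$. A bounded number of applications of~\eqref{eq:doubling} gives the same conclusion for $B(x+3re_0,4r)$, which contains $B(x,r)$. So $\rho$ is continuous. So is $\mu$, since $|\mu(x,y)-\mu(x',y')|\le\rho(x,x')+\rho(y,y')$.

\textsl{Signs.} Let $x\ll y$ in $U'$, so that $\mu(x,y)\ge0$, and suppose $\mu(x,y)=0$. Let $v$, depending on $n$, attain $\mu_n(x,y)$. One of the two separated sets, say $S_1$, is at distance at least $1/16$ from $v$ for almost all $n$. Let $x'\pre y'$ be points of $I(x,y)$ on a member of $\Gamma_1$, and choose $x^-\ll x'\ll x^+$ and $y^-\ll y'$ in $I(x,y)$. By~\eqref{eq:witness} some $w\in S_1$ has $f_w(x^+)>f_w(y^-)$. Hence
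$$
f_w(y')-f_w(x^-)\le\rho_n(x^-,x^+)+\rho_n(y^-,y'),
\qquad
f_v(y')-f_v(x^-)\le\mu_n(x,y).
$$
Now~\eqref{eq:two} gives $\rho(x^-,y')\le2^{12}\bigl(\rho(x^-,x^+)+\rho(y^-,y')\bigr)$. Letting $x^\pm\to x'$ and $y^-\to y'$ yields $\rho(x',y')=0$. Starting from a point of $I(x,y)$, follow in succession $d$ short geodesics in the directions of the frame for $\Gamma_1$. By the inverse function theorem the endpoints fill a ball. That ball has diameter $0$, a contradiction. So $\mu(x,y)>0$.

If $x\npre y$, choose $y^+\gg y$ in $U'$ with $x\npre y^+$. Then
$$
0\ge\mu(x,y^+)\ge\mu(x,y)+\mu(y,y^+),
$$
so $\mu(x,y)<0$. On the boundary of the causal relation $\mu=0$ by continuity. Finally, for $x\ne y$ one of $\mu(x,y)$ and $\mu(y,x)$ is negative, so $\rho(x,y)>0$.
\end{proof}

\section{Finite orders determine conformal geometry}\label{sec:rigidity}

A \textsl{plane wave} is a metric of the form $2\,\dd u\,\dd w-c_{ab}(w)\,\dd y^a\dd y^b$, with $c$ positive definite; Minkowski space is one. Call a spacetime \textsl{exceptional} if each of its regions has a subregion conformal to an open subset of a plane wave. The \textsl{Weyl scalar} $C_{abcd}C^{abcd}$ of a plane wave vanishes, and plane waves of dimension $3$ are conformally flat. So a spacetime is not exceptional if its Weyl scalar, or for $d=3$ its Cotton tensor, is nonzero at even one point.

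\begin{theorem}\label{thm:rigidity}
Let $M$ and $N$ be spacetimes of the same dimension $d\ge3$, with $M$ not exceptional, and let $K\subset N$ be compact. Let the finite sets $F_n\subset M$ become dense, and let $X_n:F_n\to K$ be embeddings. Then there are a conformal embedding $X:M\to N$ with image in $K$, and a subsequence along which
$$
\max_{x\in F_n\cap L}\dist\bigl(X_n(x),X(x)\bigr)\to0
$$
for every compact $L\subset M$, where $\dist$ is any Riemannian distance on $N$. In particular, $\Age(M)\subseteq\Age(K)$ iff $M$ has a conformal embedding in $K$.
\end{theorem}

\begin{proof}
Extend the $X_n$ to an asymptotic embedding of $M$. Since $K$ is compact, $X=\lim X_n$ exists pointwise, and it is a weak embedding. Let $\Omega$ be the set of points near which $X$ is continuous and injective. We will show that $\Omega$ is nonempty, and then that it is all of $M$.

\textsl{Localization.} Choose a small region of $M$ with no subregion conformal to an open subset of a plane wave, and a timelike curve $\beta$ in it. If $t_N$ is a time function on $N$, then $t_N\circ X\circ\beta$ is monotone, so it is continuous at some interior parameter $s$. Any limit point of $X(\beta(s'))$ as $s'\to s$ is comparable with $X(\beta(s))$ and has the same time, so equals it. Take a region $O$ about $X(\beta(s))$ as in the proof of Lemma~\ref{lem:system}, with $\delta=10^{-4}$. For small $\epsilon$ both points $X(\beta(s\pm\epsilon))$ lie in $O$. Hence $X_n$ is an asymptotic embedding of $U=I(\beta(s-\epsilon),\beta(s+\epsilon))$ in $O$. Apply Proposition~\ref{prop:limit}. We may take the Lorentz transformations to be boosts~\eqref{eq:boost}, with parameters $e_n$ and $\theta_n$.

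\textsl{The rescaled targets.} Let $u$ and $w$ be the functions $f_{e_n}$ and $f_{-e_n}$ of the original, unboosted system. Let $y^1,\ldots,y^{d-2}$ be constant along the integral curves of $\nabla u$, and equal on $t=0$ to orthonormal linear coordinates perpendicular to $e_n$. If the dilation in Lemma~\ref{lem:system} was large enough, then $(u,w,y)$ is a chart on the unit ball, close to a linear one, whatever $e_n$ is. These charts converge smoothly with $n$. In them
$$
g^{uu}=g^{ww}=g^{ua}=0,\qquad g^{uw}=\kappa,\qquad g^{wa}=b^a,\qquad g^{ab}=-c^{ab},
$$
where $\kappa$, $b$ and $c$ are uniformly close to $2$, $0$ and the identity matrix. Fix $x_*\in U'$, translate the coordinates so that they vanish at $X_n(x_*)$, and put
\begin{equation}\label{eq:scaling}
u=\theta_n\lambda_n\hat u,\qquad
w=\frac{\lambda_n}{\theta_n}\hat w,\qquad
y=\lambda_n\hat y,\qquad
g_n=\lambda_n^{-2}g.
\end{equation}
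Up to additive constants, $\hat u$ and $\hat w$ are the boosted functions $f_{\pm e_n}$ divided by $\lambda_n$. In the hatted coordinates the nonzero components of $g_n^{-1}$ are $\kappa$, $\theta_nb$ and $-c$. So $g_n$ is uniformly close to one constant Lorentzian metric.

For a fixed pair $x\ll x'$ in $U'$, the increment of $\hat w$ from $X_n(x)$ to $X_n(x')$ is at least $\mu_n(x,x')/\lambda_n$, which has a positive limit. The increment of $w$ is bounded. Hence the three factors $\theta_n\lambda_n\le\lambda_n\le\lambda_n/\theta_n$ in~\eqref{eq:scaling} have finite limits. It follows that the $g_n$ are defined on a fixed ball about the origin, and converge smoothly there to a Lorentzian metric $g_\infty$. Let $N'$ be a globally hyperbolic neighborhood of the origin for $g_\infty$.

In the hatted coordinates, the Euclidean length of a $g_n$-causal curve is at most a constant times the increment of $\hat u+\hat w$ along it. For a curve from $X_n(x)$ to $X_n(x')$ this is $O(\rho_n(x,x')/\lambda_n)$. Since $\rho$ is continuous, the hatted coordinates of $X_n$ converge, on a sufficiently small diamond $U''$ about $x_*$, to a continuous map $\hat X:U''\to N'$. By~\eqref{eq:gram}, the $g_n$-gradients of the boosted functions $f_v/\lambda_n$ are null vectors having bounded products with the gradient of $\hat u+\hat w$, so they are bounded. Thus $\rho(x,x')=O(\|\hat X(x)-\hat X(x')\|)$, and $\hat X$ is injective.

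The map $\hat X$ is also a weak embedding. If $x\ll x'$, the causal curves from $X_n(x)$ to $X_n(x')$ are short enough to stay in a compact subset of $N'$, and their limit is $g_\infty$-causal. Conversely, a $g_\infty$-timelike curve from $\hat X(x)$ to $\hat X(x')$ can be perturbed to a $g_n$-timelike curve from $X_n(x)$ to $X_n(x')$ for almost all $n$, which forces $x\pre x'$. By Lemma~\ref{lem:weak}, $\hat X$ is a conformal embedding.

Suppose $\lim\lambda_n=0$. By~\eqref{eq:scaling} the coefficients of $g_\infty$ then depend only on $\hat w$. If $\lim\theta_n=0$, the term $\theta_nb$ disappears, and $g_\infty$ is a plane wave after reparametrizing $\hat w$. If $\lim\theta_n>0$, then $\lambda_n/\theta_n\to0$ too, and $g_\infty$ is flat. Both cases contradict the choice of $U$. So $\lim\lambda_n>0$, whence $\lim\theta_n>0$. Then~\eqref{eq:scaling} converges to an invertible change of coordinates, and $\hat X$ is just $X$ written in a chart. Thus $U''\subseteq\Omega$.

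\textsl{Propagation.} Let $z\in\Omega$ be joined to $x\ne z$ by a null geodesic in a small region. We claim that $x\in\Omega$. By time symmetry suppose $z\pre x$. Within the small region, choose a region $Z\ni z$ on which $X$ is a conformal embedding, and a neighborhood $B$ of $x$ disjoint from $Z$, such that
$$
\Sigma_y=Z\cap\partial I^-(y)
$$
is nonempty for all $y\in B$. Each $\Sigma_y$ is a smooth null hypersurface.

Fix $y\in B$, and let $y^*$ be a limit point of $X(y_j)$ for some sequence $y_j\to y$. For $z'\in Z$, the relation $z'\ll y$ implies $X(z')\pre y^*$, and $X(z')\ll y^*$ implies $z'\pre y$. Since $X$ is a homeomorphism of $Z$ onto an open set, it follows that
\begin{equation}\label{eq:cone}
X(\Sigma_y)=X(Z)\cap\partial I^-(y^*).
\end{equation}
Choose incomparable $z_1,z_2\in\Sigma_y$. Their images are incomparable and precede $y^*$, so neither equals $y^*$. Each is joined to $y^*$ by a null geodesic in $\partial I^-(y^*)$. By~\eqref{eq:cone} this geodesic is the continuation $\alpha_i$ of the generator of $X(\Sigma_y)$ through $X(z_i)$. The geodesics $\alpha_1$ and $\alpha_2$ are distinct and do not depend on $y^*$. If there were two different limit points, both would lie on both geodesics, say with $y^*\pre y^{**}$. Following $\alpha_1$ to $y^*$ and then $\alpha_2$ to $y^{**}$ would give a broken null geodesic. Then $X(z_1)\ll y^{**}$, contrary to~\eqref{eq:cone} for $y^{**}$.

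So the only limit point is $X(y)$, and $X$ is continuous on $B$ because $K$ is compact. If $X(y)=X(y')$ with $y,y'\in B$, then $\Sigma_y=\Sigma_{y'}$ by~\eqref{eq:cone}, and the same broken geodesic argument in $M$ gives $y=y'$. This proves the claim. Chains of $d$ short null geodesics in independent directions reach a neighborhood of any point, and $M$ is connected, so $\Omega=M$. By Lemma~\ref{lem:weak}, $X$ is a conformal embedding.

\textsl{Convergence.} Let $x_n\in F_n\cap L$ and $x=\lim x_n$. Whenever $x^-\ll x\ll x^+$ we have $X(x^-)\pre\lim X_n(x_n)\pre X(x^+)$. Hence $\lim X_n(x_n)=X(x)=\lim X(x_n)$. So the maximum in the statement tends to $0$ along the ultrafilter, and a compact exhaustion of $M$ gives the required subsequence.
\end{proof}

\begin{corollary}\label{cor:age}
Let $M$ and $N$ be relatively compact regions in spacetimes of the same dimension $d\ge4$, and suppose the Weyl scalar of each is nonzero on a dense subset. Then $\Age(M)=\Age(N)$ iff there is a conformal diffeomorphism from $M$ onto $N$ preserving time orientation.
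\end{corollary}

\begin{proof}
Such a diffeomorphism is an order isomorphism, so only the converse needs proof. A region is the interior of its closure, since each point of that interior lies between two points of the region. So if the ages agree, Theorem~\ref{thm:rigidity} gives conformal embeddings $X:M\to N$ and $X':N\to M$. The measure $|C_{abcd}C^{abcd}|^{d/4}\,\dd\mathrm{vol}$ is conformally invariant, finite, and of full support. The two embeddings show that its total masses on $M$ and $N$ agree, so $X(M)$ is dense in $N$.

Each point of $N$ therefore lies on a timelike curve from some $X(x)$ to some $X(y)$. This curve has the same intersection with the open set $X(M)$ as with the compact set $X(J^+(x)\cap J^-(y))$. By connectedness it lies in $X(M)$, so $X$ is onto.
\end{proof}

\section{Sphere orders and Weyl curvature}\label{sec:weyl}

We now take the targets to be flat, and let their dimensions grow without bound.

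\begin{theorem}\label{thm:weyl}
A spacetime of dimension $d\ge3$ is locally conformally flat iff each point has a neighborhood all of whose finite subsets are sphere orders. More precisely, every neighborhood of a point where the Weyl tensor (for $d=3$, the Cotton tensor) is nonzero contains a finite set that embeds in no Minkowski space.
\end{theorem}

\begin{proof}
In a locally conformally flat spacetime every point lies in a region conformal to a diamond of $\MM^d$, and its finite subsets are sphere orders. For the rest, by the Weyl--Schouten theorem, it suffices to show that a small region $U$ whose finite subsets are sphere orders has a conformally flat subregion.

Such a $U$ has an asymptotic embedding in Minkowski spaces, with their linear $0$-systems. Apply Proposition~\ref{prop:limit}. The Lorentz transformations and the scales $\lambda_n$ can now be absorbed into the maps $X_n$, which we also translate to vanish at one point of $U'$. If $X_n(y)-X_n(x)=(t,\xi)$, then $\rho_n(x,y)=|t|+\|\xi\|$ and $\mu_n(x,y)=t-\|\xi\|$. Let $H$ be the Hilbert space ultraproduct of the spatial factors. The proposition says that the $X_n$ define a continuous map
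$$
X:U'\to\RR\times H
$$
that preserves $\pre$ and $\ll$ in both directions. A sum of two future-directed null vectors is null only if they are parallel, so $X$ takes each null geodesic into a null line. Distinct future-directed null geodesics from a point go into distinct lines, because their other points are incomparable.

\textsl{A point of differentiability.} Call $x\in U'$ \textsl{regular} if $\rho(x-re_0,x+re_0)=O(r)$ as $r\downarrow0$. Regular points are dense, by~\eqref{eq:tau} and the almost everywhere differentiability of monotone functions of one variable.

Suppose two distinct future-directed null geodesics from $x$ each contain a regular point other than $x$. We claim that $x$ is regular. Let $z$ be either point, and write $x^\pm=x\pm re_0$ and $z^\pm=z\pm Cre_0$. Light cones depend smoothly on their vertices and are transverse to $e_0$. So for a suitable constant $C$ and all small $r$ we have $x^+\pre z^+$ and $x^-\npre z^-$. Let $V=(1,v)$, where $v$ is the direction of the spatial part of $X(z^-)-X(x^-)$. Then
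$$
\langle V,X(z^-)-X(x^-)\rangle_L<0\le\langle V,X(z^+)-X(x^+)\rangle_L,
$$
and hence
$$
\langle V,X(x^+)-X(x^-)\rangle_L\le\langle V,X(z^+)-X(z^-)\rangle_L=O(r).
$$
As $r\to0$, the vector $V$ tends to a multiple of $X(z)-X(x)$. The two choices of $z$ give different limits, so~\eqref{eq:two} proves the claim.

In $\MM^d$, omitting coordinates that are zero throughout, take
$$
x=0,\qquad z_\pm=(\tfrac34,\pm\tfrac34,0),\qquad y_\pm=(2,0,\pm1).
$$
Both points $z_\pm$ lie on the future light cone of $x$ and on the past light cones of both $y_\pm$. The three cones meet transversally there, because three distinct null directions are linearly independent. This configuration therefore persists in dilated normal coordinates at any $x\in U'$, and under small displacements of $y_\pm$. Choose $y_\pm$ regular. The claim shows first that $z_\pm$ are regular, and then that $x$ is.

So every point is regular. Since $\rho$ is bounded and $B(x,r)\subseteq I(x-2re_0,x+2re_0)$, the relatively closed sets
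$$
\{x\in U'\mid\rho(x,y)\le j\|x-y\|\text{ for all }y\in U'\},\qquad j=1,2,\ldots,
$$
cover $U'$. By Baire's theorem $X$ is Lipschitz on some ball. A Lipschitz map from a ball in $\RR^d$ to a Hilbert space is differentiable almost everywhere~\cite[Chapter 6]{BL}. As $X$ is not constant on the ball, it has a nonzero derivative $A$ at some point $x$.

For each future-directed null vector $L$ at $x$, the vector $AL$ is zero or parallel to the image of the geodesic tangent to $L$. Thus the quadratic form $\langle A\,\cdot,A\,\cdot\rangle_L$ vanishes on the null cone, so it equals $cg_x$ for some $c$. Moreover $c\ge0$, because $Ae_0\in\mathcal{C}^+$. If $c=0$, the range of $A$ is a single null line, and two null directions outside the kernel of $A$ give geodesics with the same image line. This is impossible, so $c>0$. The range $E$ of $A$ is then a copy of $\MM^d$. After a translation making $X(x)=0$, the future light cone of $x$ is mapped into the null cone of $E$.

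\textsl{Reduction to dimension $d$.} Write $Q(Z)=\langle Z,Z\rangle_L$. Fix $y\gg x$ in $U'$, let $Y=X(y)$, and define
$$
\Phi(Z)=Z-\frac{Q(Z)}{Q(Y)}\,Y\pmod E.
$$
The map $\Phi$ is affine along null lines. So if $\Phi\circ X$ vanishes at two points of a null geodesic, it vanishes on all of it. It vanishes at $y$ and on the future light cone of $x$. Every past-directed null geodesic from $y$ meets that cone, so $\Phi\circ X$ vanishes on the whole boundary of $I(x,y)$. Every null geodesic through a point of $I(x,y)$ meets this boundary twice, so $\Phi\circ X$ vanishes on $I(x,y)$ as well. Hence
$$
z\longmapsto\frac{Y}{Q(Y)}-\frac{X(z)}{Q(X(z))}
$$
takes $I(x,y)$ into $E$. On the open future cone, the inversion $\iota(Z)=-Z/Q(Z)$ preserves time orientation and satisfies
$$
Q\bigl(\iota(Z)-\iota(Z')\bigr)=\frac{Q(Z-Z')}{Q(Z)Q(Z')},
$$
so it is an embedding. We have therefore found a continuous embedding of $I(x,y)$ in $E\cong\MM^d$. It is conformal by Lemma~\ref{lem:weak}.
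\end{proof}

\begin{corollary}\label{cor:sprinkling}
Let $M$ be a spacetime of finite volume that is not locally conformally flat. There are $C,c>0$ such that a Poisson sample of $M$ of density $\nu$ is a sphere order with probability at most $Ce^{-c\nu}$.
\end{corollary}

\begin{proof}
Take a finite subset of $M$ that is not a sphere order. Move its points slightly into their chronological futures, one at a time, in decreasing order along a linear extension. If each move is small enough, the poset is unchanged and every relation between distinct points becomes chronological. The moved points then have disjoint neighborhoods such that any choice of one point from each gives the same poset. The sample misses one of these neighborhoods with probability at most $Ce^{-c\nu}$.
\end{proof}

\section{$\mathcal{B}_6$ is locally forbidden}\label{sec:B6}

By Theorem~\ref{thm:weyl}, a poset may occur in arbitrarily small curved regions without being a sphere order, so the next result does not follow from the statement of Meyer's theorem. We use his current. Some of its values can be null, and a perturbation can make those spacelike, so we must examine the cases of equality.

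\begin{theorem}\label{thm:B6}
There is an absolute constant $\delta_0>0$ such that $\mathcal{B}_6\setminus\{\emptyset,[6]\}$ embeds in no spacetime, of any dimension, that has a $\delta_0$-system. Consequently every point of every spacetime has a neighborhood containing no copy of $\mathcal{B}_6$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{lem:system}. Suppose the first fails, so that there are embeddings in spacetimes with $\delta_n$-systems, where $\delta_n\to0$. We identify sets with their images and pass freely to subsequences.

For each $n$ and each $i\in[6]$, choose a witness $f_i=f_{v_i}$ for $\{i\}\npre\{i\}^{\mathrm c}$. The $v_i$ are distinct, since $f_i=f_j=f$ with $i\ne j$ would give
$$
f(\{i\})>f(\{i\}^{\mathrm c})\ge f(\{j\})>f(\{j\}^{\mathrm c})\ge f(\{i\}).
$$
Any six distinct unit vectors can be made to sum to zero by a Lorentz transformation~\cite[Lemma 3.2]{Meyer2026}, so suppose $\sum v_i=0$. Subtract constants so that $f_i(A)>0$ when $i\in A$, and $f_i(A)<0$ otherwise. We may assume that the inner products $v_i\cdot v_j$ converge. From now on $v_1,\ldots,v_6$ denote unit vectors with the limiting inner products. They sum to zero but need not be distinct. Put $V_i=(1,v_i)$, $m_{ij}=1-v_i\cdot v_j$, and $v_A=\sum_{i\in A}v_i$. By Lemma~\ref{lem:increasing}, if $\sum c_iV_i$ is future-directed and timelike, then $\sum c_if_i$ is increasing for large $n$.

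Let $\tau=\frac16\sum f_i$, and for distinct $i,j,k$ define
\begin{align*}
h_{ij,k}&=m_{jk}f_i+m_{ik}f_j-2m_{ij}f_k+3m_{ij}\tau,\\
U_{ij,k}&=m_{jk}V_i+m_{ik}V_j-2m_{ij}V_k+3m_{ij}(1,0).
\end{align*}
The $U_{ij,k}$ are Meyer's local currents. For any unit vectors they lie in $\mathcal{C}^+$ and satisfy~\cite[Lemma 5.1]{Meyer2026}
\begin{equation}\label{eq:norm}
\langle U_{ij,k},U_{ij,k}\rangle_L=\tfrac32m_{ij}\|v_i+v_j-2(v_j\cdot v_k)v_k\|^2.
\end{equation}
Write $D=\{i,j\}$ and $T=\{i,j,k\}$. Using $\sum_km_{ik}=6$, we find
$$
\sum_{k\notin D}h_{ij,k}=(6+m_{ij})(f_i+f_j),
\qquad
h_{ij,k}+h_{ik,j}+h_{jk,i}=\tfrac32\bigl(9-\|v_T\|^2\bigr)\tau.
$$
Assign $h_{ij,k}$ to the two \textsl{links} $D\subset T$ and $T^{\mathrm c}\subset D^{\mathrm c}$, and let $\Delta h$ be the increment along a link of the function assigned to it. In the sum of these increments the terms at triples cancel, because $v_{T^{\mathrm c}}=-v_T$. Hence
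\begin{equation}\label{eq:stokes}
\sum_{\text{links}}\Delta h+\sum_{D=\{i,j\}}(6+m_{ij})\sum_{l\in D}\bigl(f_l(D)-f_l(D^{\mathrm c})\bigr)=0.
\end{equation}

Call the links $D\subset T$ and $T^{\mathrm c}\subset D^{\mathrm c}$ \textsl{major} if $m_{ij}>0$. Some links are major, and $\nabla\tau$ is timelike, so we can divide all the $f_l$ by the largest increment of $\tau$ on a major link. The increments of the $f_l$ on major links then lie in $[0,6]$, and we may assume they converge. On each major link, $\lim\Delta\sum c_lf_l$ is linear in the $c_l$, and is nonnegative whenever $\sum c_lV_l$ is future-directed and timelike. It therefore depends only on $\sum c_lV_l$. By self-duality of the cone it equals $\langle\sum c_lV_l,Z\rangle_L$, for a vector $Z\in\mathcal{C}^+$ whose time component is $\lim\Delta\tau$. In particular $\lim\Delta h\ge0$. On the other links $h$ is a nonnegative combination of the $f_l$, so $\Delta h\ge0$. Since $f_l(D)>0>f_l(D^{\mathrm c})$ for $l\in D$, equation~\eqref{eq:stokes} forces
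\begin{equation}\label{eq:vanish}
\Delta h\to0\ \text{ on every link},
\qquad
f_l(D)\to0\ \text{ and }\ f_l(D^{\mathrm c})\to0\ \text{ for }l\in D.
\end{equation}

We claim that if a major link $D\subset T$ has $Z\ne0$, then $v_T=0$. By~\eqref{eq:vanish} the nonzero vectors $U_{ij,k}$ and $Z$ of $\mathcal{C}^+$ are orthogonal, so they are null and parallel. Since
$$
\langle V_i,U_{ij,k}\rangle_L=m_{ij}(3-m_{ik})>0,
$$
we get $\lim f_i(T)>0$. So $f_i$ has a positive limiting increment on the link $\{i,k\}\subset T$ as well. This link is major, since otherwise its function would be $m_{ij}(f_i+f_k)$, contrary to~\eqref{eq:vanish}. Its vector $Z$ is nonzero, so $U_{ik,j}$ is null. Likewise $m_{jk}>0$ and $U_{jk,i}$ is null. By~\eqref{eq:norm}, $v_T$ is a multiple of each of the three distinct unit vectors $v_i,v_j,v_k$, which proves the claim. The substitution $f_l(A)\mapsto-f_l(A^{\mathrm c})$ exchanges the two kinds of link, so the claim also holds for $T^{\mathrm c}\subset D^{\mathrm c}$.

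Some major link has $\lim\Delta\tau=1$, and by the same symmetry we may take it to be $D\subset T$. Then $v_T=v_{T^{\mathrm c}}=0$, so the three unit vectors indexed by $T^{\mathrm c}$ are distinct. Choose $l\in T^{\mathrm c}$ with $v_l\ne v_k$, and let $S=D\cup\{l\}$ and $P=T\cup\{l\}$. The link $D\subset S$ is major, and so is $S\subset P$, because $P^{\mathrm c}\subset T^{\mathrm c}$. Since $v_S=-v_{S^{\mathrm c}}=v_l-v_k\ne0$, the claim gives $Z=0$ on both. Therefore
$$
1=\lim\bigl(\tau(T)-\tau(D)\bigr)\le\lim\bigl(\tau(P)-\tau(D)\bigr)=0,
$$
which is absurd.
\end{proof}

\section{Discussion}\label{sec:discussion}

Some exception in Theorem~\ref{thm:rigidity} is unavoidable. A finite subset of $\MM^d$ can be made stable under perturbation, as in the proof of Corollary~\ref{cor:sprinkling}, and then shrunk. So $\Age(\MM^d)$ is contained in the age of every region of dimension $d$. Our proof shows that plane waves are the only local geometries that can be hidden by collapsing in this way.

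Theorem~\ref{thm:B6} is necessarily local. Number the elements of a finite poset along a linear extension by integers $t_x$, draw its Hasse diagram in $\RR^3$ without crossings, and give the edge from $x$ up to $y$ the length $t_y-t_x-\epsilon$, for small $\epsilon>0$. Take a complete Riemannian metric $h$ on $\RR^3$ that approximates the resulting distances between vertices closely enough. Then $x\mapsto(t_x,x)$ embeds the poset in the spacetime $(\RR\times\RR^3,\dd t^2-h)$.

Finally, our compactness arguments give no bound on the sizes of the finite sets in Theorems~\ref{thm:rigidity} and~\ref{thm:weyl}. It would be interesting to know how many events are needed to detect a given amount of Weyl curvature, and to find an explicit small poset that occurs in every region of the Schwarzschild spacetime but is not a sphere order.

\end{document}
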